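\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{pa}{Problem Assumption}
\newtheorem{sa}{Step Assumption}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\ared}{\mathrm{ared}}
\newcommand{\flow}{f_{\mathrm{low}}}
\newcommand{\kdc}{\kappa_{\mathrm{mdc}}}
\newcommand{\cS}{\mathcal{S}}

\title{Complexity and order of convergence of the SR1 trust-region method without assumptions on the Hessian approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze the textbook symmetric rank-one (SR1) trust-region method, with its usual rule for skipping updates, for nonconvex minimization in $\R^n$.
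We do not assume that the Hessian approximations are bounded, definite or accurate, nor that the steps are linearly independent.
When the Hessian is Lipschitz continuous and the subproblem solver stops once its residual falls below $\epsilon/2$, we show that the method finds an $\epsilon$-stationary point in $O(\epsilon^{-3/2}+K)$ iterations, where $K$ is the number of skipped updates.
Thus, apart from skipped updates, a classical secant method using one gradient per iteration has the complexity order of Newton's method with cubic regularization.
The coefficient of $\epsilon^{-3/2}$ is $O(n^{5/4})$ for truncated conjugate gradients and $O(n^{1/2})$ for a restarted variant.
However many updates are skipped, the complexity is $O(\epsilon^{-3})$ in fixed dimension. Both exponents of $\epsilon$ are sharp.
If the iterates converge to a nondegenerate minimizer, the SR1 matrices converge. If, in addition, finitely many updates are skipped, the iterates converge Q-superlinearly, and their worst-case R-order is the positive root of $\tau^{n+1}=\tau^n+1$.
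These results follow from two new inequalities for the SR1 formula. One of them shows that it has a bounded deterioration property, and also yields global convergence under Cauchy decrease alone.
\end{abstract}

\section{Introduction}

We are interested in the problem
\begin{equation}\label{eq:nlp}
\min_{x\in\R^n}\ f(x),
\end{equation}
where $f$ is smooth and possibly nonconvex, and only $f$ and $\nabla f$ can be evaluated.
A standard approach is a trust-region method \cite{CGT00} whose model Hessian is given by the symmetric rank-one (SR1) formula
\begin{equation}\label{eq:sr1}
B_{k+1}=B_k+\frac{r_kr_k^T}{r_k^Ts_k},\qquad r_k:=y_k-B_ks_k,\qquad y_k:=\nabla f(x_k+s_k)-\nabla f(x_k),
\end{equation}
where $s_k$ is the trial step. The update is skipped unless
\begin{equation}\label{eq:safe}
|r_k^Ts_k|\ge c\,\|r_k\|\,\|s_k\|
\end{equation}
for a small constant $c>0$; see \cite{BKS96} and \cite[Algorithm~6.2]{NW06}.

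The general theory of trust-region methods sees quasi-Newton matrices only through their norm.
Powell \cite{P84,P10} proved convergence when $\|B_k\|=O(k)$, and suspected that the number of iterations could be enormous.
Building on \cite{LO23}, Diouane, Habiboullah and Orban \cite{DHO24} showed that, under linear growth, the number of iterations needed to reach $\|\nabla f(x_k)\|\le\epsilon$ is exponential in $\epsilon^{-2}$ in the worst case.
The matrices in their examples are not produced by a secant formula, and they leave open how actual quasi-Newton approximations behave.
For SR1, linear growth is immediate if one discards all corrections whose norm exceeds a constant.
The usual test \eqref{eq:safe} imposes no such limit, and a direct estimate allows $\|B_k\|$ to be multiplied by $1+1/c$ at each iteration.

Accordingly, analyses specific to \eqref{eq:sr1}--\eqref{eq:safe} make assumptions on the sequences that the method generates.
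Conn, Gould and Toint \cite{CGT91} proved that $B_k$ converges to the Hessian if the steps are uniformly linearly independent.
Khalfan, Byrd and Schnabel \cite{KBS93} obtained $(n+1)$-step superlinear convergence if the matrices are bounded and positive definite, and removed definiteness in the trust-region setting \cite{BKS96}.
These works also assume that no update is skipped.
Nocedal and Wright \cite[\S6.4]{NW06} point out that SR1 lacks counterparts of the global and superlinear convergence theorems known for BFGS.
The explicit rates of \cite{WFO24,YLZC21} concern modified methods, in which $B_k$ is corrected so that it remains an upper bound on the Hessian.

At the other end of the scale, second-order methods attain the optimal \cite{CDHS20} complexity $O(\epsilon^{-3/2})$ when $\nabla^2f$ is Lipschitz continuous.
Cubic regularization retains that bound with approximate Hessians if $\|(B_k-\nabla^2f(x_k))s_k\|=O(\|s_k\|^2)$ \cite{CGT11}, a condition that classical secant updates are not known to satisfy.
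Gradient-based methods with comparable guarantees have been designed for the purpose.
Online learning of the Hessian gives $O(n^{1/4}\epsilon^{-13/8})$ \cite{JMP25}, and finite differences give $O(n^{1/2}\epsilon^{-3/2})$ \cite{DG25} or, with acceleration, $O(n^{1/3}\epsilon^{-3/2})$; see \cite{MP26} and its references.
Even with exact Hessians, the classical trust-region method with exact subproblem solutions may need nearly $\epsilon^{-2}$ iterations \cite{CGT10,JMJT26}.
The adaptive variants of \cite{CRRW21,CRS17,HH22} improve on this by changing the model, the acceptance test or the radius update.

We show that the classical SR1 method reaches the order $\epsilon^{-3/2}$, up to a term proportional to the number of skipped updates.
The update, the model, the acceptance test and the radius management are those of \cite[Algorithm~6.2]{NW06}, and no Lipschitz constant is needed.
We only specify when the subproblem solver stops.

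The analysis starts from the rank reduction formula of Wedderburn (see \cite{CFG95}), by which an SR1 update lowers the rank of the Hessian error.
Under \eqref{eq:safe}, the reduction is stable: up to bounded factors, the update deletes one singular value of the error and keeps the others.
We turn this fact into two inequalities.
The first plays the role of the bounded deterioration property of Broyden, Dennis and Mor\'e \cite{BDM73}, with a measure of the error that gives the \emph{largest} weights to the \emph{smallest} singular values.
The second plays the role of the trace--determinant inequality of Byrd and Nocedal \cite{BN89} for BFGS.
The earlier work closest in spirit that we know of is that of Griewank, Schlenkrich and Walther \cite{GSW06}.
They obtain the R-order $\tau_n$ below without linear independence, for a nonsymmetric rank-one update that uses derivative information.

\subsection{Contributions}

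To our knowledge, the following results are new.
\begin{itemize}
\item The total variation of the SR1 matrices is at most a constant times the initial error plus the total variation of the Hessians along the steps (Theorem~\ref{thm:two}). Hence the SR1 trust-region method is globally convergent with no assumption on $\{B_k\}$ (Theorem~\ref{thm:global}).
\item The method has the polynomial complexity bounds listed in Table~\ref{tab}. The main one, $O(\epsilon^{-3/2}+K)$, appears to be the first of that order for an unmodified classical secant update.
\item An example with genuine SR1 updates shows that the exponents $3/2$ and $3$ are sharp, and that the term $K$ cannot be removed (Theorem~\ref{thm:sharp}).
\item Near a nondegenerate minimizer, boundedness of $\{B_k\}$ is a conclusion rather than a hypothesis. If finitely many updates are skipped, convergence is one-step Q-superlinear with R-order at least $\tau_n$, the positive root of $\tau^{n+1}=\tau^n+1$, and that order is attained (Theorems~\ref{thm:local} and~\ref{thm:order}).
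\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Lipschitz derivative & Iterations & Dependence of the leading term on $n$ & Result\\
\hline
$\nabla^2 f$ & $O(\epsilon^{-3/2}+K)$ & $\sqrt n$ & Theorem~\ref{thm:main}\\
$\nabla f$ & $O(\epsilon^{-2}+K)$ & none & Theorem~\ref{thm:grad}\\
$\nabla^2 f$ & $O(\epsilon^{-3})$ & $(1+2/c^2)^n$ & Theorem~\ref{thm:uncond}\\
\hline
\end{tabular}
\caption{Complexity under Step Assumption~\ref{sa:eps} with $\kappa$ fixed. Here $K$ is the number of skipped updates.}
\label{tab}
\end{table}

\subsection{Organization of the paper}

Section~\ref{sec:alg} states the algorithm and collects facts that do not depend on the update.
Section~\ref{sec:sr1} proves the two inequalities for SR1 and deduces global convergence.
Sections~\ref{sec:cplx} and~\ref{sec:local} treat complexity and local convergence, and each ends with a proof of sharpness.
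Section~\ref{sec:disc} discusses limitations and open questions.

\subsection*{Notation}

Norms are Euclidean or spectral. The singular values of $X\in\R^{n\times n}$ are $\sigma_1(X)\ge\dots\ge\sigma_n(X)$.
We write $g_k:=\nabla f(x_k)$, and $\cS_k$ is the set of successful iterations with index at most $k$, very successful ones included.

\section{A family of SR1 trust-region methods}\label{sec:alg}

\subsection{Algorithm}

The model at iteration $k$ is $m_k(s):=f(x_k)+g_k^Ts+\frac12s^TB_ks$. The predicted and achieved reductions are
\[
\pred_k:=m_k(0)-m_k(s_k),\qquad \ared_k:=f(x_k)-f(x_k+s_k).
\]

\begin{algo}\label{alg}
Choose $0<\eta_1\le\eta_2<1$, $0<\gamma_1\le\gamma_2<1<\gamma_3\le\gamma_4$, $0<c<1$, $x_0\in\R^n$, $B_0=B_0^T$ and $\Delta_0>0$. For $k=0,1,\dots$, as long as $g_k\ne0$:
\begin{enumerate}
\item Compute $s_k$ with $\|s_k\|\le\Delta_k$ and $\pred_k>0$. Set $\rho_k:=\ared_k/\pred_k$.
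\item Set $x_{k+1}:=x_k+s_k$ if $\rho_k\ge\eta_1$, and $x_{k+1}:=x_k$ otherwise.
\item Choose
\[
\Delta_{k+1}\in
\begin{cases}
[\max(\Delta_k,\gamma_3\|s_k\|),\ \max(\Delta_k,\gamma_4\|s_k\|)] & \text{if }\rho_k\ge\eta_2\ \text{(very successful)},\\
[\gamma_2\Delta_k,\ \Delta_k] & \text{if }\eta_1\le\rho_k<\eta_2\ \text{(successful)},\\
[\gamma_1\Delta_k,\ \gamma_2\Delta_k] & \text{if }\rho_k<\eta_1\ \text{(unsuccessful)}.
\end{cases}
\]
\item If $r_k\neq0$ and \eqref{eq:safe} holds, define $B_{k+1}$ by \eqref{eq:sr1}. Otherwise, set $B_{k+1}:=B_k$.
\end{enumerate}
\end{algo}

Up to ties in the tests on $\rho_k$, \cite[Algorithm~6.2]{NW06} is an instance with $\eta_2=\frac34$, $\gamma_1=\gamma_2=\frac12$, $\gamma_3=\frac54$ and $\gamma_4=\frac52$.
As in that algorithm, the update is also attempted after a rejected step, so each iteration evaluates $f$ and $\nabla f$ once.
In asymptotic statements, we assume that the algorithm does not stop.

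We call the update \emph{skipped} if \eqref{eq:safe} fails, and let $K_N$ be the number of skipped updates among iterations $0,\dots,N-1$.
Set $d_k:=\|B_{k+1}-B_k\|$. Because $|r_k^Ts_k|\le\|r_k\|\|s_k\|$,
\begin{equation}\label{eq:rd}
\|r_k\|\le d_k\|s_k\|\quad\text{whenever the update is not skipped.}
\end{equation}

The first assumption below is in force throughout. The others are invoked when needed.

\begin{pa}\label{pa:low}
The function $f$ is continuously differentiable, and $f\ge\flow$ on $\R^n$.
\end{pa}
\begin{pa}\label{pa:L}
The gradient of $f$ is Lipschitz continuous with constant $L>0$.
\end{pa}
\begin{pa}\label{pa:M}
The Hessian of $f$ exists and is Lipschitz continuous with constant $M>0$.
\end{pa}

For global convergence, the usual Cauchy decrease suffices.

\begin{sa}\label{sa:cauchy}
There is $\kdc\in(0,\frac12]$ such that, for all $k$,
\[
\pred_k\ge\kdc\|g_k\|\min\{\|g_k\|/(1+\|B_k\|),\ \Delta_k\}.
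\]
\end{sa}

For complexity, we ask that the subproblem be solved to the accuracy $\epsilon$ required of \eqref{eq:nlp}, but that the step not be lengthened along directions in which the model is nearly flat.

\begin{sa}\label{sa:eps}
There is $\kappa\in(0,\frac12]$ such that, whenever $\|g_k\|>\epsilon$,
\[
\pred_k\ge\kappa\epsilon\|s_k\|,\qquad\text{and either}\quad \|s_k\|=\Delta_k\quad\text{or}\quad\|g_k+B_ks_k\|\le\epsilon/2 .
\]
\end{sa}

\subsection{Preliminary results}

The truncated conjugate gradient (CG) method \cite{S83,T81} starts from $s=0$.
It moves along each direction until it reaches the minimizer of $m_k$ on that half-line or the trust-region boundary, and it stops in the latter case.
It satisfies both step assumptions, with constants that do not depend on $B_k$.

\begin{lemma}\label{lem:cg}
Let $\|g_k\|>\epsilon$. Compute $s_k$ by truncated CG, stopped as soon as $\|\nabla m_k(s)\|\le\epsilon/2$. Then the conditions in Step Assumptions~\ref{sa:cauchy} and~\ref{sa:eps} hold with $\kdc=\frac12$ and $\kappa=1/(4\sqrt n)$. If CG is restarted from its current point every $\nu$ steps, they hold with $\kappa=1/(4\sqrt\nu)$.
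\end{lemma}

\begin{proof}
CG takes at most $n$ steps, so the first case is $\nu=n$.
Within one cycle, let $z_i$ be the model gradients and $p_i$ the directions, for $0\le i<\nu$.
The $z_i$ are mutually orthogonal, and the recurrence $p_0=-z_0$, $p_i=-z_i+(\|z_i\|^2/\|z_{i-1}\|^2)p_{i-1}$ gives $p_i=-\|z_i\|^2\sum_{j\le i}z_j/\|z_j\|^2$.
As long as the method has not stopped, $\|z_j\|>\epsilon/2$, and therefore
\[
-\frac{z_i^Tp_i}{\|p_i\|}=\Big(\sum_{j\le i}\|z_j\|^{-2}\Big)^{-1/2}\ge\frac{\epsilon}{2\sqrt\nu}.
\]
A move $tp_i$ never passes the minimizer along $p_i$. It thus reduces $m_k$ by at least $-\frac12tz_i^Tp_i\ge\epsilon\|tp_i\|/(4\sqrt\nu)$.
Summing over the moves and using the triangle inequality gives $\pred_k\ge\epsilon\|s_k\|/(4\sqrt\nu)$.

A move that ends at a one-dimensional minimizer has length at least $\epsilon/(2\sqrt\nu\|B_k\|)$, and $m_k$ is bounded on the trust region.
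Hence the process stops, either on the boundary or with a residual at most $\epsilon/2$.
Finally, the first move ends at the Cauchy point, which satisfies Step Assumption~\ref{sa:cauchy} with $\kdc=\frac12$ \cite[Lemma~4.3]{NW06}.
\end{proof}

Next, we relate the model error to the secant residual.

\begin{lemma}\label{lem:err}
We have $|\ared_k-\pred_k|\le\frac12\|r_k\|\|s_k\|+R_k$, where $R_k=\frac14L\|s_k\|^2$ under Problem Assumption~\ref{pa:L}, and $R_k=\frac1{12}M\|s_k\|^3$ under Problem Assumption~\ref{pa:M}.
\end{lemma}

\begin{proof}
Let $\varphi(t):=f(x_k+ts_k)$. Since $\varphi'(1)-\varphi'(0)=s_k^Ty_k$, integration by parts gives
\[
\pred_k-\ared_k=\tfrac12s_k^Tr_k+\int_0^1(\tfrac12-t)\varphi''(t)\,dt .
\]
In the first case, $|\varphi''|\le L\|s_k\|^2$ almost everywhere.
In the second, we may subtract $\varphi''(\frac12)$ from $\varphi''(t)$ in the integral, and the difference is at most $M\|s_k\|^3|t-\frac12|$ in absolute value.
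\end{proof}

Rejected steps enter the update, so their length must be controlled.

\begin{lemma}\label{lem:path}
For all $N$, $\ \sum_{k<N}\|s_k\|\le\big(\Delta_0+\gamma_4\sum_{k\in\cS_{N-1}}\|s_k\|\big)/(1-\gamma_2)$.
\end{lemma}

\begin{proof}
At an unsuccessful iteration, $(1-\gamma_2)\|s_k\|\le\Delta_k-\Delta_{k+1}$.
At a successful one, $\Delta_{k+1}\le\Delta_k+(\gamma_4-1)\|s_k\|$, so that $(1-\gamma_2)\|s_k\|\le\Delta_k-\Delta_{k+1}+\gamma_4\|s_k\|$. Sum over $k<N$.
\end{proof}

The last result of this section is standard; compare \cite[\S2.2]{DHO24}.

\begin{lemma}\label{lem:radius}
Let Problem Assumption~\ref{pa:L} and Step Assumption~\ref{sa:cauchy} hold. Set $b_k:=1+L+\max_{j\le k}\|B_j\|$, $\hat g_k:=\min_{j\le k}\|g_j\|$ and $a_{\min}:=\min\{\gamma_1\kdc(1-\eta_2),\Delta_0/\|g_0\|\}$. Then
\[
\Delta_k\ge a_{\min}\hat g_k/b_k\qquad\text{and}\qquad\pred_k\ge\kdc a_{\min}\hat g_k^2/b_k .
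\]
\end{lemma}

\begin{proof}
The first bound holds for $k=0$, and its right-hand side is nonincreasing.
If $\Delta_k\le\kdc(1-\eta_2)\|g_k\|/b_k$, then $\pred_k\ge\kdc\|g_k\|\Delta_k$ and $|\ared_k-\pred_k|\le\frac12b_k\Delta_k^2\le(1-\eta_2)\pred_k$, so $\Delta_{k+1}\ge\Delta_k$.
Otherwise, $\Delta_{k+1}\ge\gamma_1\Delta_k\ge a_{\min}\hat g_k/b_k$.
The first bound follows by induction, and the second then follows from Step Assumption~\ref{sa:cauchy}.
\end{proof}

\section{Growth of the SR1 approximations}\label{sec:sr1}

\subsection{Two inequalities for the update}

The results of this subsection hold for arbitrary vectors $s_k\ne0$ and $y_k$. Define
\[
\theta:=c^2/2,\qquad W:=1+1/\theta,\qquad \Gamma:=W^n,
\]
and, for $X\in\R^{n\times n}$ and $\delta>0$,
\[
\Phi(X):=\sum_{i=1}^nW^{i-1}\sigma_i(X),\qquad
\Psi_\delta(X):=\sum_{i=1}^n\log\Big(1+\frac{\sigma_i(X)}\delta\Big).
\]
We recall classical inequalities of Weyl, Rotfel'd and Horn.

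\begin{proposition}[{\cite[Theorem~IV.2.14]{B97}; \cite[Theorems~3.3.14 and~3.3.16]{HJ91}}]\label{prop:sv}
Let $X,Y\in\R^{n\times n}$, and let $\phi:[0,\infty)\to[0,\infty)$ be continuous and increasing with $\phi(0)=0$.
\begin{enumerate}
\item[(a)] $|\sigma_i(X+Y)-\sigma_i(X)|\le\|Y\|$ and $\sigma_i(YX)\le\|Y\|\sigma_i(X)$.
\item[(b)] If $\phi$ is concave, then $\sum_i\phi(\sigma_i(X+Y))\le\sum_i\phi(\sigma_i(X))+\sum_i\phi(\sigma_i(Y))$.
\item[(c)] If $t\mapsto\phi(\exp t)$ is convex, then $\sum_i\phi(\sigma_i(YX))\le\sum_i\phi(\sigma_i(Y)\sigma_i(X))$.
\end{enumerate}
\end{proposition}

The function $\phi(t)=\log(1+t/\delta)$ satisfies the hypotheses of (b) and (c), and $\phi(\lambda t)\le\phi(t)+\log\max(1,\lambda)$. Therefore,
\begin{align}
\Phi(X+Y)&\le\Phi(X)+\theta(\Gamma-1)\|Y\|,\label{eq:PhiLip}\\
\Psi_\delta(X+Y)&\le\Psi_\delta(X)+\Psi_\delta(Y),\label{eq:sub}\\
\Psi_\delta(YX)&\le\Psi_\delta(X)+\textstyle\sum_i\log\max(1,\sigma_i(Y)).\label{eq:mult}
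\end{align}

The following lemma is the key to the paper.

\begin{lemma}\label{lem:key}
Assume that $r_k\ne0$ and that \eqref{eq:safe} holds. Let $G$ be any symmetric matrix with $Gs_k=y_k$, and set $E:=B_k-G$ and $E^+:=B_{k+1}-G$. Then $E^+s_k=0$.
If $\mu_1\ge\dots\ge\mu_n$ are the numbers $\sigma_1(E^+),\dots,\sigma_{n-1}(E^+),d_k$ in decreasing order, then
\begin{equation}\label{eq:delete}
\theta\mu_i\le\sigma_i(E)\le2\mu_i\qquad(1\le i\le n).
\end{equation}
Moreover, for all $\delta>0$,
\begin{align}
\Phi(E^+)+\theta d_k&\le\Phi(E),\label{eq:Phi}\\
\Psi_\delta(E^+)+\log(1+d_k/\delta)&\le\Psi_\delta(E)+\log(1/\theta).\label{eq:Psi}
\end{align}
\end{lemma}

\begin{proof}
The secant equation $B_{k+1}s_k=y_k$ gives $E^+s_k=0$.
Set $u:=s_k/\|s_k\|$ and $v:=r_k/\|r_k\|$. By \eqref{eq:sr1}, $E=E^++avv^T$ with $|a|=d_k>0$.
Define
\[
D:=E^++auu^T,\qquad V:=I-uu^T+vu^T .
\]
Since $E^+$ is symmetric and $E^+u=0$, the singular values of $D$ are the $\mu_i$.
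In addition, $VE^+=E^+$ and $Vu=v$, so
\[
E=VDV^T .
\]
Let $\chi:=(1-(u^Tv)^2)^{1/2}$. The matrix $VV^T=I-uu^T+vv^T$ is the identity if $\chi=0$. Otherwise, its eigenvalues are $1+\chi$, $1-\chi$ and $n-2$ ones.
By \eqref{eq:safe}, $1-\chi=(u^Tv)^2/(1+\chi)\ge\theta$.
Thus $\|V\|^2\le2$ and $\|V^{-1}\|^2\le1/\theta$, and Proposition~\ref{prop:sv}(a) gives \eqref{eq:delete}.

At most one singular value of $V^{-1}$ exceeds one.
Since $\Psi_\delta$ is invariant under transposition, two applications of \eqref{eq:mult} to $D=V^{-1}EV^{-T}$ give $\Psi_\delta(D)\le\Psi_\delta(E)+\log(1/\theta)$. This is \eqref{eq:Psi}.

To prove \eqref{eq:Phi}, write $\sigma_i^+:=\sigma_i(E^+)$, and let $j$ be the smallest index with $\sigma_j^+<d_k$. It exists because $\sigma_n^+=0$.
Then $\mu_j=d_k$, and $\mu_{i+1}=\sigma_i^+$ for $j\le i<n$.
For $i<j$ we use $\sigma_i(E)\ge\sigma_i^+-d_k$, and for $i\ge j$ we use \eqref{eq:delete}. This gives
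\[
\Phi(E)\ge\sum_{i<j}W^{i-1}(\sigma_i^+-d_k)+\theta W^{j-1}d_k+\sum_{i=j}^{n-1}\theta W^i\sigma_i^+ .
\]
Because $\theta W\ge1$ and $\sum_{i<j}W^{i-1}=\theta(W^{j-1}-1)$, the right-hand side is at least $\Phi(E^+)+\theta d_k$.
\end{proof}

\begin{theorem}\label{thm:two}
Let $G_0,G_1,\dots$ be symmetric matrices with $G_ks_k=y_k$, and set $G_{-1}:=B_0$. For all $N$ and all $\delta>0$,
\begin{align}
\sum_{k<N}\|B_{k+1}-B_k\|&\le(\Gamma-1)\sum_{k<N}\|G_k-G_{k-1}\|,\label{eq:var}\\
\sum_{k<N}\log\Big(1+\frac{\|B_{k+1}-B_k\|}{\delta}\Big)&\le N\log(1/\theta)+\sum_{k<N}\Psi_\delta(G_k-G_{k-1}).\label{eq:log}
\end{align}
\end{theorem}

\begin{proof}
Inequalities \eqref{eq:Phi} and \eqref{eq:Psi} hold trivially when $B_{k+1}=B_k$, so they hold at every iteration. With \eqref{eq:PhiLip} and \eqref{eq:sub}, they yield
\begin{align*}
\Phi(B_{k+1}-G_k)+\theta d_k&\le\Phi(B_k-G_{k-1})+\theta(\Gamma-1)\|G_k-G_{k-1}\|,\\
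\Psi_\delta(B_{k+1}-G_k)+\log(1+d_k/\delta)&\le\Psi_\delta(B_k-G_{k-1})+\Psi_\delta(G_k-G_{k-1})+\log(1/\theta).
\end{align*}
Sum over $k<N$, and use $B_0-G_{-1}=0$ and the nonnegativity of $\Phi$ and $\Psi_\delta$.
\end{proof}

The two inequalities are complementary.
The first controls every correction, at the price of the constant $\Gamma$.
The second only controls most corrections, but its cost per iteration does not depend on $n$.

\subsection{Growth bounds and global convergence}

We now choose $G_k$ according to the smoothness of $f$. Under Problem Assumption~\ref{pa:M}, we write $\beta_0:=\|B_0-\nabla^2f(x_0)\|$.

\begin{corollary}\label{cor}
Let $N\ge1$ and $P\ge\sum_{k<N}\|s_k\|$. Under Problem Assumption~\ref{pa:L},
\begin{align}
\|B_N\|&\le\Gamma(\|B_0\|+2LN),\label{eq:L1}\\
\textstyle\sum_{k<N}\log(1+d_k/L)&\le N\log(16/\theta)+n\log(1+\|B_0\|/L).\label{eq:L2}
\end{align}
Under Problem Assumption~\ref{pa:M}, for all $\delta>0$,
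\begin{align}
\textstyle\max\big\{\sum_{k<N}d_k,\ \max_{k<N}\|r_k\|/\|s_k\|\big\}&\le\Gamma(\beta_0+MP),\label{eq:M1}\\
\textstyle\sum_{k<N}\log(1+d_k/\delta)&\le N\log(1/\theta)+n\log(1+\beta_0/\delta)+nMP/\delta.\label{eq:M2}
\end{align}
\end{corollary}

\begin{proof}
For any $s\ne0$ and any $y$, there is a symmetric $G$ with
\begin{equation}\label{eq:refl}
Gs=y,\qquad\|G\|=\|y\|/\|s\|,\qquad\operatorname{rank}G\le2 .
\end{equation}
Indeed, if $y\ne0$, take $\|y\|/\|s\|$ times the symmetric isometry of $\operatorname{span}\{s,y\}$ that exchanges $s/\|s\|$ and $y/\|y\|$, and extend it by zero.
Under Problem Assumption~\ref{pa:L}, this choice gives $\|G_k\|\le L$ and $\Psi_L(G_k)\le\log4$ for $k\ge0$.
Theorem~\ref{thm:two} and \eqref{eq:sub} then yield \eqref{eq:L1} and \eqref{eq:L2}.

Under Problem Assumption~\ref{pa:M}, take
\begin{equation}\label{eq:avg}
G_k:=\int_0^1\nabla^2f(x_k+ts_k)\,dt .
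\end{equation}
Whether or not the step is accepted, $G_k$ is within $\frac12M\|s_k\|$ of both $\nabla^2f(x_k)$ and $\nabla^2f(x_{k+1})$.
Hence $\sum_{k<N}\|G_k-G_{k-1}\|\le\beta_0+MP$.
Now \eqref{eq:M1} follows from \eqref{eq:var} and
\[
\|r_k\|/\|s_k\|\le\|B_k-G_k\|\le\|B_k-B_0\|+\|G_k-G_{-1}\|.
\]
For \eqref{eq:M2}, use \eqref{eq:log} and \eqref{eq:sub}, with the bound $\Psi_\delta(X)\le n\log(1+\|X\|/\delta)$ for $X=\nabla^2f(x_0)-B_0$ and the bound $\Psi_\delta(X)\le n\|X\|/\delta$ for the other differences.
\end{proof}

Thus SR1 satisfies both of Powell's growth conditions: \eqref{eq:L1} is that of \cite{P84}, and \eqref{eq:M1} implies that of \cite{P75}.
Global convergence follows as in \cite{P84}. We include the short argument.

\begin{theorem}\label{thm:global}
Under Problem Assumption~\ref{pa:L} and Step Assumption~\ref{sa:cauchy}, $\liminf_{k\to\infty}\|g_k\|=0$.
\end{theorem}

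\begin{proof}
Suppose that $\inf_k\|g_k\|>0$. By Lemma~\ref{lem:radius} and \eqref{eq:L1}, there is $a>0$ such that $\Delta_k$ and $\pred_k$ are both at least $a/(k+1)$.
Since $\Delta_k\le\Delta_0\gamma_2^k(\gamma_4/\gamma_2)^{|\cS_{k-1}|}$, we obtain $\liminf_k|\cS_{k-1}|/k>0$.
Hence the $j$th successful iteration has index $O(j)$, and it reduces $f$ by at least a fixed multiple of $1/j$.
This contradicts Problem Assumption~\ref{pa:low}.
\end{proof}

\section{Complexity}\label{sec:cplx}

Fix $\epsilon>0$, and let $k_\epsilon$ be the first index with $\|g_{k_\epsilon}\|\le\epsilon$, or $\infty$ if there is none.
Throughout this section, Step Assumption~\ref{sa:eps} holds and $N\le k_\epsilon$ is a positive integer.
A successful iteration $k<N$ reduces $f$ by at least $\eta_1\kappa\epsilon\|s_k\|$. Lemma~\ref{lem:path} therefore gives
\begin{equation}\label{eq:P}
\sum_{k<N}\|s_k\|\le P_\epsilon:=\frac1{1-\gamma_2}\Big(\Delta_0+\frac{\gamma_4(f(x_0)-\flow)}{\eta_1\kappa\epsilon}\Big).
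\end{equation}
Define
\[
\zeta:=(1-\eta_2)\kappa\le\tfrac12,\qquad\omega:=1+\frac{\log(1/\gamma_1)}{\log\gamma_3}.
\]
Given $\ell>0$, we call iteration $k$ \emph{regular} if
\begin{equation}\label{eq:reg}
\|s_k\|\le\ell,\qquad\|r_k\|\le\zeta\epsilon,\qquad|\ared_k-\pred_k|\le\zeta\epsilon\|s_k\| .
\end{equation}
The length $\ell$ is a tool of the analysis and is not known to the algorithm.
The next lemma shows that it suffices to count the other iterations.
Hamad and Hinder \cite{HH22} use a related argument, in which a decrease proportional to $\epsilon\|s_k\|$ is enforced by a modified ratio.

\begin{lemma}\label{lem:count}
Let $0<\ell\le\Delta_0$, and let $I_N$ be the number of iterations $k<N$ that are not regular. Then $N\le\omega I_N+2$.
\end{lemma}

\begin{proof}
Let $k<N$ be regular. Since $\pred_k\ge\kappa\epsilon\|s_k\|$, we have $\rho_k\ge\eta_2$.
If $\|s_k\|<\Delta_k$, then
\[
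\|g_{k+1}\|=\|g_k+B_ks_k+r_k\|\le\epsilon/2+\zeta\epsilon\le\epsilon,
\]
which can only happen for $k=N-1$.
All other regular iterations thus satisfy $\Delta_k=\|s_k\|\le\ell$ and $\Delta_{k+1}\ge\gamma_3\Delta_k$.

Consider the nonnegative quantity $\max\{0,\log(\gamma_3\ell/\Delta_k)\}$, which is at most $\log\gamma_3$ for $k=0$.
It decreases by at least $\log\gamma_3$ at each regular iteration, except possibly one, at which it does not increase.
It increases by at most $\log(1/\gamma_1)$ at any other iteration.
Hence $(N-I_N-1)\log\gamma_3\le\log\gamma_3+I_N\log(1/\gamma_1)$, which is the claim.
\end{proof}

\subsection{Complexity in terms of the number of skipped updates}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let Problem Assumption~\ref{pa:M} and Step Assumption~\ref{sa:eps} hold, and set
\[
\ell:=\min\big\{\Delta_0,\ \theta^{\omega}\sqrt{\zeta\epsilon/(nM)}\big\}.
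\]
Every integer $N\le k_\epsilon$ satisfies
\begin{equation}\label{eq:main}
N\le2(\omega+1)\frac{P_\epsilon}{\ell}+2n\log\Big(1+\frac{\beta_0}{nM\ell}\Big)+2\omega K_N+4 .
\end{equation}
In particular, as $\epsilon\to0$,
\[
N\le C\kappa^{-3/2}\sqrt{nM}\,(f(x_0)-\flow)\,\epsilon^{-3/2}+2\omega K_N+O(\epsilon^{-1/2}),
\]
where $C$ depends only on $c$, $\eta_1$, $\eta_2$ and $\gamma_1,\dots,\gamma_4$.
\end{theorem}

\begin{proof}
Set $\delta:=nM\ell$ and $\Lambda:=\theta^{-2\omega}\ge1$, so that $\Lambda\delta\ell\le\zeta\epsilon$.
Suppose that the update is not skipped at iteration $k$, that $\|s_k\|\le\ell$, and that $d_k\le\Lambda\delta$.
Then $\|r_k\|\le\zeta\epsilon$ by \eqref{eq:rd}, and $M\|s_k\|^2\le\zeta\epsilon$. By Lemma~\ref{lem:err}, the iteration is regular.

By \eqref{eq:P}, at most $P_\epsilon/\ell$ of the first $N$ steps are longer than $\ell$.
If $J$ is the number of $k<N$ with $d_k>\Lambda\delta$, it follows that
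\[
I_N\le K_N+P_\epsilon/\ell+J .
\]
Let $R:=n\log(1+\beta_0/\delta)+P_\epsilon/\ell$. By \eqref{eq:M2},
\[
2\omega J\log(1/\theta)=J\log\Lambda\le N\log(1/\theta)+R .
\]
Since $2\log(1/\theta)\ge2\log2>1$, we obtain $\omega J\le N/2+R$. Lemma~\ref{lem:count} now gives
\[
N\le\omega(K_N+P_\epsilon/\ell)+N/2+R+2,
\]
which is \eqref{eq:main}.
\end{proof}

By Lemma~\ref{lem:cg}, the leading term is $O(n^{5/4}\epsilon^{-3/2})$ for truncated CG, and $O(n^{1/2}\epsilon^{-3/2})$ if CG is restarted after a fixed number of steps.
Its dependence on $M$, $f(x_0)-\flow$ and $\epsilon$ is that of the lower bound for second-order methods \cite{CDHS20}.

The threshold $c$ enters the proof only through the term $N\log(1/\theta)$ in \eqref{eq:log}, and Lemma~\ref{lem:key} holds with the actual cosine $c_k:=|r_k^Ts_k|/(\|r_k\|\|s_k\|)$ in place of $c$.
Thus $c$ may be replaced in Theorem~\ref{thm:main} by the geometric mean of $c_0,\dots,c_{N-1}$, where we set $c_k:=1$ when $B_{k+1}=B_k$.
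Choosing $c$ very small to avoid skips therefore does not in itself degrade the bound.

The same argument applies when only the gradient is Lipschitz continuous.

\begin{theorem}\label{thm:grad}
Let Problem Assumption~\ref{pa:L} and Step Assumption~\ref{sa:eps} hold, and set $\ell:=\min\{\Delta_0,(\theta/16)^{2\omega}\zeta\epsilon/L\}$. Every integer $N\le k_\epsilon$ satisfies
\[
N\le2\omega P_\epsilon/\ell+2n\log(1+\|B_0\|/L)+2\omega K_N+4=O(\epsilon^{-2}+K_N).
\]
\end{theorem}

\begin{proof}
Set $\Lambda:=(16/\theta)^{2\omega}$, so that $\Lambda L\ell\le\zeta\epsilon$.
By \eqref{eq:rd} and Lemma~\ref{lem:err}, an iteration is regular if the update is not skipped, $\|s_k\|\le\ell$ and $d_k\le\Lambda L$.
By \eqref{eq:L2}, the number $J$ of $k<N$ with $d_k>\Lambda L$ satisfies $\omega J\le N/2+n\log(1+\|B_0\|/L)$.
Apply Lemma~\ref{lem:count} with $I_N\le K_N+P_\epsilon/\ell+J$.
\end{proof}

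\subsection{Complexity regardless of skipped updates}

Inequality \eqref{eq:var} gives a polynomial bound in which $K_N$ does not appear.
It also shows that $k_\epsilon$ is finite, so that one may take $N=k_\epsilon$ in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:uncond}
Under Problem Assumption~\ref{pa:M} and Step Assumption~\ref{sa:eps},
\[
k_\epsilon\le\omega P_\epsilon\max\Big\{\frac1{\Delta_0},\ \frac{\Gamma(\beta_0+MP_\epsilon)}{\zeta\epsilon}\Big\}+2=O(\epsilon^{-3}).
\]
\end{theorem}

\begin{proof}
Set $T:=\Gamma(\beta_0+MP_\epsilon)$ and $\ell:=\min\{\Delta_0,\zeta\epsilon/T\}$.
For $k<N$, \eqref{eq:M1} and \eqref{eq:P} give $\|r_k\|\le T\|s_k\|$ and $M\|s_k\|\le T$.
By Lemma~\ref{lem:err}, every such iteration with $\|s_k\|\le\ell$ is regular.
Thus $I_N\le P_\epsilon/\ell$, and Lemma~\ref{lem:count} bounds every integer $N\le k_\epsilon$ as claimed.
\end{proof}

\subsection{Sharpness of the complexity bounds}

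The example has two phases. In the first, every update is performed and $\|B_k\|$ grows linearly. In the second, the large matrix forces short steps, and every update is skipped.

\begin{theorem}\label{thm:sharp}
Let $n=2$, $\eta_1<\eta_2$, $c\le1/\sqrt2$, $\kappa\le\frac14$ and $\kdc\le\frac1{12}$.
Let $\epsilon>0$ be sufficiently small, and set $q:=\lfloor\epsilon^{-3/2}\rfloor$.
There exist $f$ satisfying Problem Assumptions~\ref{pa:low}--\ref{pa:M}, with $L$, $M$ and $f(x_0)-\flow$ bounded independently of $\epsilon$, and a run of Algorithm~\ref{alg} with $B_0=0$ and $\Delta_0=\sqrt\epsilon$ that satisfies Step Assumptions~\ref{sa:cauchy} and~\ref{sa:eps}, such that
\[
K_{4q}=0\qquad\text{and}\qquad k_\epsilon>4q+q^2 .
\]
\end{theorem}

\begin{proof}
We construct a function $F$ and a run with tolerance $1$, $x_0=0$, $B_0=0$ and $\Delta_0=1$.
The derivatives of $F$ of orders two and three will be bounded independently of $q$, and $F(0)-\inf F=O(q)$.
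We then take $f(x):=\epsilon^{3/2}F(x/\sqrt\epsilon)$.
This scaling multiplies steps, radii and matrices by $\sqrt\epsilon$, and gradients by $\epsilon$.
It preserves $\rho_k$, \eqref{eq:safe} and Step Assumption~\ref{sa:eps}.
It also preserves the inequality
\begin{equation}\label{eq:cauchy2}
\pred_k\ge\tfrac1{12}\|g_k\|\min\{\|g_k\|/\|B_k\|,\Delta_k\},
\end{equation}
which implies Step Assumption~\ref{sa:cauchy}.

\emph{First phase.} For $0\le k<4q$, we take $x_k=(0,k)$, $s_k=(0,1)$ and $\Delta_k=1$, and we prescribe the $4$-periodic gradients below.
\[
\begin{array}{c|cccc}
k\bmod4&0&1&2&3\\\hline
g_k&(-2,-\frac12)&(-2,-1)&(-\frac74,-1)&(-2,-\frac12)\\[2pt]
y_k&(0,-\frac12)&(\frac14,0)&(-\frac14,\frac12)&(0,0)\\[2pt]
r_k&(0,-\frac12)&(\frac14,\frac12)&(-\frac12,\frac12)&(\frac14,-\frac12)\\[2pt]
\pred_k&\frac12&\frac54&1&\frac14\\[2pt]
(B_{k+1}-B_k)_{11}&0&\frac18&\frac12&-\frac18
\end{array}
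\]
The last three rows follow by induction. Indeed, with $y_{-1}:=0$, the secant equation gives $B_ks_k=y_{k-1}$, so $r_k=y_k-y_{k-1}$, and this vector satisfies \eqref{eq:safe}.
Hence no update is skipped, and $B_{4q}=\operatorname{diag}(q/2,0)$.
Since $1<\|g_k\|\le3$ and $\pred_k\ge\frac14$, both \eqref{eq:cauchy2} and Step Assumption~\ref{sa:eps} hold.
We also prescribe $\ared_k=\eta_1\pred_k$, so that the step is accepted and the radius may be kept.

\emph{Second phase.} For the next $q^2$ iterations, $F$ will be affine along the steps, with gradient $g=(-2,-\frac12)$.
We take $s_k=(4/q)(1,1/c)$, which lies inside the trust region for large $q$. With $B_k=\operatorname{diag}(q/2,0)$,
\[
g+B_ks_k=(0,-\tfrac12),\qquad\pred_k=\frac{4+2/c}q\ge\tfrac12\|s_k\|,\qquad\ared_k=\frac{8+2/c}q,\qquad r_k=(-2,0).
\]
Thus Step Assumption~\ref{sa:eps} holds, and so does \eqref{eq:cauchy2}, because $\|g\|^2/\|B_k\|=17/(2q)$.
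The iteration is very successful.
Moreover, $|r_k^Ts_k|/(\|r_k\|\|s_k\|)=c/\sqrt{1+c^2}<c$, so the update is skipped and the same situation recurs.

\emph{The function.} Let $T:=(10+2/c)q$, and define
\[
F(\xi_1,\xi_2):=h(2\xi_1+\tfrac12\xi_2-T)+\varphi_1(\xi_2)\sin\xi_1+\varphi_2(\xi_2).
\]
Here $h$ is a fixed $C^3$ function with $h(t)=-t$ for $t\le0$ that is constant for $t\ge1$.
On each interval $[k,k+1]\subset[0,4q]$, the functions $\varphi_1$ and $\varphi_2$ are the Hermite polynomials of degree at most seven determined by
\[
(\varphi_1(k),\varphi_2'(k))=g_k+(2,\tfrac12),\qquad\varphi_2(0)=0,\qquad\varphi_2(k+1)-\varphi_2(k)=\tfrac12-\eta_1\pred_k,
\]
with all other derivatives of orders one to three equal to zero at the integers.
Because $\varphi_1$ and $\varphi_2'$ vanish at $0$ and $4q$, extending both functions by constants gives $C^3$ functions on $\R$.
On $[0,4q]$, $\varphi_1$ and $\varphi_2'$ are $4$-periodic, with a period pattern that does not depend on $q$.
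Hence the derivatives of $F$ of orders one to three are bounded independently of $q$, and $F(0)-\inf F=O(q)$.
In both phases, $2\xi_1+\frac12\xi_2\le T$, so $F$ has the prescribed gradients and reductions.
\end{proof}

With $\Delta_0=\sqrt\epsilon$, the bounds of Theorems~\ref{thm:main} and~\ref{thm:uncond} remain $O(\epsilon^{-3/2}+K_N)$ and $O(\epsilon^{-3})$.
Taking $N=4q$ shows that the exponent $3/2$ is sharp.
The bound on $k_\epsilon$ shows that the exponent $3$ is sharp, and that $K_N$ cannot be dropped from \eqref{eq:main}.

\section{Local convergence}\label{sec:local}

For fast local convergence, interior steps must be computed with increasing accuracy. The following condition holds, for instance, if the subproblem is solved exactly.

\begin{sa}\label{sa:loc}
There is $\kappa'\ge0$ such that, for all $k$, either $\|s_k\|=\Delta_k$ or $\|g_k+B_ks_k\|\le\kappa'\|g_k\|^2$.
\end{sa}

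Let $\tau_n>1$ be the positive root of $\tau^{n+1}=\tau^n+1$.
It is the order of the $(n+1)$-point secant method when its steps are uniformly linearly independent \cite[\S11.3]{OR70}.

\subsection{Convergence of the matrices and order of convergence}

\begin{theorem}\label{thm:local}
Let Problem Assumptions~\ref{pa:L} and~\ref{pa:M} and Step Assumption~\ref{sa:cauchy} hold. Assume that $x_k\to x^*$, where $H^*:=\nabla^2f(x^*)$ is positive definite, and set $e_k:=\|x_k-x^*\|$.
\begin{enumerate}
\item[(i)] $\sum_k\|s_k\|<\infty$ and $\sum_k\|B_{k+1}-B_k\|<\infty$. In particular, $\{B_k\}$ converges.
\item[(ii)] Assume also that Step Assumption~\ref{sa:loc} holds and that finitely many updates are skipped. Then $\sum_ke_{k+1}/e_k<\infty$, and there is $a>0$ such that $e_k\le\exp(-a\tau_n^k)$ for all large $k$.
\end{enumerate}
\end{theorem}

If $f$ is strongly convex, the hypothesis $x_k\to x^*$ holds for every $x_0$ and $B_0$, by Theorem~\ref{thm:global} and the monotonicity of $f(x_k)$.

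\begin{proof}
Below, $C\ge1$ denotes constants that do not depend on $k$.
By Theorem~\ref{thm:global}, $\nabla f(x^*)=0$. For large $k$, the quantities $e_k$, $\|g_k\|$ and $h_k:=(f(x_k)-f(x^*))^{1/2}$ are therefore within constant factors of one another.

(i) We use an argument in the style of Powell \cite{P75}. Let $t_k:=1+\sum_{j\in\cS_{k-1}}\|s_j\|$.
In the notation of Lemma~\ref{lem:radius}, \eqref{eq:M1} and Lemma~\ref{lem:path} give $b_k\le Ct_k$.
Since $h_k$ is nonincreasing and no $g_j$ vanishes, $\hat g_k\ge h_k/C$.
At a successful iteration with $k$ large, Lemma~\ref{lem:radius} thus yields
\[
2h_k(h_k-h_{k+1})\ge h_k^2-h_{k+1}^2\ge\frac{h_k^2}{Ct_k}.
\]
Also $\|s_k\|\le e_k+e_{k+1}\le Ch_k$. Hence
\[
\log(t_{k+1}/t_k)\le\|s_k\|/t_k\le C(h_k-h_{k+1}).
\]
Summing shows that $\{t_k\}$ is bounded. Lemma~\ref{lem:path} and \eqref{eq:M1} give (i).

(ii) Let $G_k$ be as in \eqref{eq:avg}. By (i), $s_k\to0$, $d_k\to0$ and $G_k\to H^*$.
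By \eqref{eq:rd}, $s_k^TB_ks_k=s_k^TG_ks_k-s_k^Tr_k\ge\|s_k\|^2/C$ for large $k$.
Because $\pred_k>0$, it follows that $\|s_k\|\le C\|g_k\|$.
As $\{B_k\}$ is bounded, Step Assumption~\ref{sa:cauchy} gives $\pred_k\ge\|s_k\|^2/C$, and Lemma~\ref{lem:err} shows that $\rho_k\to1$.
Eventually, then, all iterations are very successful, $\Delta_k$ is nondecreasing, and $\|s_k\|<\Delta_k$.
From $g_{k+1}=g_k+B_ks_k+r_k$, we obtain
\begin{equation}\label{eq:ratio}
e_{k+1}\le C(e_k+d_k)e_k .
\end{equation}
Hence $e_{k+1}/e_k\to0$, so $\sum_ke_k<\infty$. By (i) and \eqref{eq:ratio}, $\sum_ke_{k+1}/e_k<\infty$.

To obtain the order, renumber the iterations so that, for all $k\ge0$, the step is accepted, \eqref{eq:ratio} holds and $e_{k+1}\le e_k$. Then $\|G_k-H^*\|\le Me_k$. Define
\[
\Pi_j(\delta):=\prod_{i=1}^n\big(\delta+\sigma_i(B_j-H^*)\big)=\delta^n\exp\Psi_\delta(B_j-H^*),
\]
which increases with $\delta$.
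If $\delta\ge Me_j$, then $\Psi_\delta(G_j-H^*)\le n\log2$, and \eqref{eq:Psi} with two applications of \eqref{eq:sub} gives
\begin{equation}\label{eq:Pi}
(1+d_j/\delta)\,\Pi_{j+1}(\delta)\le(4^n/\theta)\,\Pi_j(\delta).
\end{equation}
Fix $k\ge n$. For $0\le j\le k$, apply \eqref{eq:Pi} with $\delta_j:=Me_{\min(j,\,k-n+1)}$.
These numbers are nonincreasing, and $\Pi_{k+1}(\delta_k)\ge\delta_k^n=\delta_{k-n+1}\cdots\delta_k$. Chaining the inequalities gives
\[
\prod_{j=0}^k(\delta_j+d_j)\le(4^n/\theta)^{k+1}\,\Pi_0(Me_0)\prod_{j=0}^{k-n}\delta_j .
\]
Together with \eqref{eq:ratio}, this yields
\[
e_{k+1}\le C^{k+1}\prod_{j=0}^{k-n}e_j\qquad(k\ge n).
\]
With this last $C$, set $z_j:=-\log(Ce_j)$. Then $z_j\to\infty$ and
\[
z_{k+1}\ge\sum_{j=0}^{k-n}z_j-(n+1)\log C .
\]
Choose $J$ such that $z_j\ge1$ for $j\ge J$ and $\sum_{j<J}z_j\ge1+(n+1)\log C$.
We claim that $z_{J+i}\ge\tau_n^{i-n}$ for all $i\ge0$. This is clear for $i\le n$.
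For $i>n$, induction and the identity $\tau_n^n(\tau_n-1)=1$ give
\[
z_{J+i}\ge1+\sum_{j=0}^{i-n-1}\tau_n^{j-n}=\tau_n^{i-n}.
\]
The bound on $e_k$ follows.
\end{proof}

The hypothesis on skipped updates in (ii) cannot be removed.
Take $f(\xi_1,\xi_2)=\frac14\xi_1^2+\frac34\xi_2^2$, $B_0=I$, $g_0=(1,1)$, $\Delta_0=2$ and exact steps.
By induction, $s_k=-g_k$, $r_k^Ts_k=0$, $\rho_k=1$ and $g_k=2^{-k}(1,(-1)^k)$, so convergence is only linear.

\subsection{Sharpness of the order}

For $n=1$, SR1 reduces to the secant method, whose order is $\tau_1$.
In higher dimension, we build a run in which the error matrix has singular values of sizes $e_{k-n},\dots,e_{k-1}$, and each update deletes the largest.

\begin{theorem}\label{thm:order}
Let $n\ge2$ and $c\le\frac12$. There exist a strongly convex $f$ satisfying Problem Assumptions~\ref{pa:low}--\ref{pa:M}, initial data, and $a'>0$ such that Algorithm~\ref{alg} with exact subproblem solutions skips no update and $e_k\ge\exp(-a'\tau_n^k)$ for all $k$.
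\end{theorem}

\begin{proof}
\emph{A cycle of directions.}
Let $b:=1/(2\cos\frac\pi{n+2})>\frac12$, and let $Z$ be the cyclic shift matrix of order $n+2$ with the sign of its corner entry reversed.
The eigenvalues of $I-b(Z+Z^T)$ are $1-2b\cos\frac{(2j+1)\pi}{n+2}$ for $0\le j\le n+1$.
This matrix is thus positive semidefinite of rank $n$, so it is the Gram matrix of $n+2$ unit vectors in $\R^n$.
Repeating them periodically gives a sequence $(\bar u_k)_{k\in\mathbb Z}$ with
\[
|\bar u_k^T\bar u_{k+1}|=b,\qquad\bar u_k^T\bar u_{k+j}=0\quad(2\le j\le n).
\]
Any $n$ consecutive vectors are independent, because their Gram matrix is tridiagonal with smallest eigenvalue $1-2b\cos\frac\pi{n+1}>0$.

\emph{The data.}
Let $f(x):=\varphi(\|x\|)$, where $\varphi(0)=\varphi'(0)=0$ and $\varphi''(t)=1+2\min(t,1)$.
This function is strongly convex and satisfies the problem assumptions. Its minimizer is $0$, and $\nabla f(x)=(1+\|x\|)x$ in the unit ball.
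For small $\xi>0$, set $t_k:=2^{-k}\xi$, and $e_j:=\xi^{j+n+2}$ for $-n\le j\le0$. Take
\[
x_0:=e_0\bar u_0,\qquad B_0:=I+\sum_{i=1}^ne_{i-n-1}\bar u_i\bar u_i^T,\qquad\Delta_0:=1 .
\]
Write $E_k:=B_k-I$. Let $u_k:=s_k/\|s_k\|$ for $k\ge0$, and $u_k:=\bar u_k$ for $k<0$.

We prove by induction on $k$ that all iterations before $k$ are very successful, that none of their updates is skipped, and that
\begin{enumerate}
\item[(a)] $0<e_{j+1}\le t_je_j$ for $-n\le j<k$;
\item[(b)] $A^{-j}e_{k-j}\le\sigma_{n+1-j}(E_k)\le A^je_{k-j}$ and $\|E_ku_{k-j}\|\le A^je_{k-j}$ for $1\le j\le n$;
\item[(c)] $u_j$ is within $\sqrt\xi$ of $\bar u_j$ or $-\bar u_j$ for all $j\le k$.
\end{enumerate}
Here $A\ge9$ depends only on $n$, and is chosen so that (b) holds for $k=0$.
This is possible because $\bar u_1,\dots,\bar u_n$ are independent, and $\bar u_i^T\bar u_{-j}=0$ when $i,j\ge1$ and $i+j\le n$.
The constants implied by $O(\cdot)$ and $\asymp$ below depend only on $n$, and $\xi$ is taken small enough in terms of $n$ and $\eta_2$.

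By (a), $e_{k-n}\le\xi t_k$, so (b) gives $\|E_k\|=O(\xi t_k)$.
Thus $B_k$ is positive definite, $s_k=-B_k^{-1}g_k$ is interior, $\|s_k\|\asymp e_k$, and
\begin{equation}\label{eq:dir}
u_k=-x_k/e_k+O(t_k).
\end{equation}
In particular, (c) holds for $k=0$. Assume now that the induction hypothesis holds for some $k\ge0$.

\emph{The next iterate.}
Let $\lambda$ be an eigenvalue of $E_k$ of largest modulus, and let $v$ be a corresponding unit eigenvector.
By (a) and (b), $|\lambda|\asymp e_{k-n}$, both $\sigma_2(E_k)$ and $e_k$ are $O(t_k|\lambda|)$, and
\begin{equation}\label{eq:orth}
|v^Tu_{k-j}|\le\|E_ku_{k-j}\|/|\lambda|=O(t_k)\qquad(1\le j\le n-1).
\end{equation}
The orthogonal complement of $\bar u_{k-n+1},\dots,\bar u_{k-1}$ is spanned by $\bar u_{k+1}$.
Hence (c) and \eqref{eq:orth} give $v=\pm\bar u_{k+1}+O(\sqrt\xi)$ and $|v^Tu_k|=b+O(\sqrt\xi)$. It follows that
\[
E_ku_k=\lambda(v^Tu_k)\,(v+O(t_k)).
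\]
The trial point $x^+:=x_k+s_k$ and the gradient difference satisfy
\begin{equation}\label{eq:xy}
x^+=-E_ks_k-e_kx_k,\qquad y_k=(1+e_k)s_k+(\|x^+\|-e_k)x^+ .
\end{equation}
So $x^+$ and $r_k$ are both equal to $-E_ks_k+O(e_k^2)$.
Both therefore have direction $\pm v+O(t_k)$ and norm $\asymp e_ke_{k-n}$.
In particular, $|r_k^Ts_k|\ge\frac12\|r_k\|\|s_k\|$, and the update is performed.
Since $\pred_k=\frac12s_k^TB_ks_k\ge\frac14\|s_k\|^2$, Lemma~\ref{lem:err} gives $\rho_k=1+O(\xi)\ge\eta_2$. Thus $x_{k+1}=x^+$ and
\begin{equation}\label{eq:rec}
e_{k+1}\asymp e_ke_{k-n}.
\end{equation}
As $e_{k-n}\le\xi t_k$, this proves (a) for $k+1$.

\emph{The next matrix.}
By \eqref{eq:xy} and \eqref{eq:refl}, there is a symmetric $G=(1+e_k)I+O(\xi e_k)$ with $Gs_k=y_k$.
Let $E$ and $E^+$ be as in Lemma~\ref{lem:key}, which we apply with $\frac12$ in place of $c$.
Since $e_k=O(\xi\sigma_n(E_k))$, we have $\sigma_i(E)=(1+O(\xi))\sigma_i(E_k)$ for all $i$.
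Moreover, $d_k\ge\|r_k\|/\|s_k\|\ge|\lambda|/3>8\sigma_2(E)\ge\mu_2$, so $d_k=\mu_1$. Then \eqref{eq:delete} gives
\[
\tfrac12\sigma_{i+1}(E)\le\sigma_i(E^+)\le8\sigma_{i+1}(E)\qquad(1\le i<n).
\]
Now $E_{k+1}=E^++e_kI+O(\xi e_k)$ and $E^+u_k=0$.
Hence $\sigma_i(E_{k+1})=(1+O(\xi))\sigma_i(E^+)$ for $i<n$, while $\sigma_n(E_{k+1})$ and $\|E_{k+1}u_k\|$ are both $(1+O(\xi))e_k$.
Finally, $E^+=(I-r_ks_k^T/r_k^Ts_k)E$, and the first factor has norm at most $3$.
Thus $\|E_{k+1}u\|\le3\|E_ku\|+O(e_k)$ for every unit vector $u$.
Because $A\ge9$, these estimates prove (b) for $k+1$.

\emph{The next direction.}
Since (a) and (b) hold for $k+1$, so does \eqref{eq:dir}, and hence $u_{k+1}=\pm v+O(t_k)$. By \eqref{eq:orth}, the relation
\[
u_i^Tu_{i-j}=O(t_i)\qquad(2\le j\le n)
\]
holds for $i=k+1$.
It holds for $1\le i\le k$ by the previous induction steps, and for $i\le0$ by construction and \eqref{eq:dir}.
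Thus $u_{k+1}$ and $u_{k-n-1}$ are both orthogonal, up to $O(t_k)$, to the $n-1$ vectors $u_{k-n+1},\dots,u_{k-1}$.
Those vectors are uniformly independent by (c), so $u_{k+1}=\pm u_{k-n-1}+O(t_k)$.
We apply this relation repeatedly until the index is nonpositive. Since $\bar u_k$ has period $n+2$ and $\sum_{k\ge0}t_k=2\xi$, we obtain $u_{k+1}=\pm\bar u_{k+1}+O(\xi)$.
This proves (c) for $k+1$ and completes the induction.

By \eqref{eq:rec}, there is $C\ge1$ such that $z_k:=\log(C/e_k)$ satisfies $z_{k+1}\le z_k+z_{k-n}$.
By induction, $z_k\le a'\tau_n^k$ for a suitable $a'>0$, which is the claim.
\end{proof}

\section{Discussion}\label{sec:disc}

The exponential bounds of \cite{DHO24} describe what can happen when only the growth of $\|B_k\|$ and Cauchy decrease are known.
The SR1 method with truncated CG steps has more structure. Its complexity is polynomial when the Hessian is Lipschitz continuous, and it is of order $\epsilon^{-3/2}$ unless many updates are skipped.
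Skipped updates are also the only obstacle to superlinear convergence near a nondegenerate minimizer.

The analysis has limitations.
The constant $\Gamma$ in Theorem~\ref{thm:uncond} is exponential in $n$.
The constant in Theorem~\ref{thm:main} contains a large power of the inverse of the mean cosine, and methods designed for the purpose have a better dependence on $n$ \cite{MP26}.
The steps in Theorem~\ref{thm:sharp} satisfy the step assumptions but are not those of truncated CG, so a particular solver might do better than $\epsilon^{-3}$.
Updating at rejected steps is used in an essential way in Theorems~\ref{thm:main}, \ref{thm:grad} and~\ref{thm:local}(ii).
We have not carried out numerical experiments.

Two questions seem natural.
The first is whether the number of skipped updates is small for generic or randomly perturbed data, which would make the bound $O(\epsilon^{-3/2})$ hold with high probability.
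The second is whether the PSB or BFGS update attains that order in the same trust-region framework.

\end{document}
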